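\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\title{Birational rigidity of Fano 3-fold hypersurfaces\\ with arbitrary terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the anti-plurigenera of a Fano 3-fold from below when a Gorenstein point is a maximal center. The bound does not depend on the type of the singularity. We apply it, together with an analysis of non-Gorenstein points, to show that in 31 of Reid's 95 families of weighted hypersurfaces every $\QQ$-factorial terminal member is birationally rigid. These include all families of degree greater than 30, and the number 30 is optimal. In degree at least 28 exactly three families have non-rigid members.
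\end{abstract}

\tableofcontents

\section{Introduction}

We work over $\mathbb C$. A \emph{Fano $3$-fold} is a projective $\QQ$-factorial terminal $3$-fold of Picard number $1$ with ample anticanonical class. Birational rigidity says that such a variety is the only outcome of the minimal model program in its birational class. In particular, it implies irrationality.

\begin{definition}
A Fano $3$-fold $X$ is \emph{birationally rigid} if every Mori fiber space birational to $X$ is isomorphic to $X$. It is \emph{superrigid} if in addition every birational self-map of $X$ is biregular.
\end{definition}

The basic examples come from Reid's 95 families
\[
X_d\subset\PP(1,a_1,a_2,a_3,a_4),\qquad a_1\le\dots\le a_4,\qquad d=a_1+a_2+a_3+a_4,
\]
which we number as in \cite{IF}.

\begin{theorem}[\cite{CPR,CP}]\label{CPthm}
The quasismooth members of the 95 families are birationally rigid.
\end{theorem}

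The natural class in this problem is that of all $\QQ$-factorial terminal members. Theorem~\ref{CPthm} has been extended towards it by analogues of the $4n^2$-inequality. For many families, Krylov, Okada, Paemurru and Park \cite{KOPP} allow $cA_1$ points. Krylov, Okada and Paemurru \cite{KOP} allow $cA_k$ points, with a bound on $k$ that depends on the family and is at most $19$. Chang, Chen and Okada \cite{CCO} allow $cD_n$ points, with a bound on $n$ that is at most $7$. They also show that the local inequalities involved are sharp. None of these rigidity theorems covers a $cE$ point or a non-Gorenstein point that is not a quotient singularity.

We replace the multiplicity estimate by the following inequality, in which the type of the singularity plays no role.

\begin{theorem}[see Theorem~\ref{main-ineq}]\label{intro-ineq}
Let $X$ be a Fano $3$-fold and let $P\in X$ be a Gorenstein point that is a maximal center. Let $m\ge1$ be an integer such that $4(-K_X\cdot C)\ge(m+1)^2(-K_X)^3$ for every curve $C$ through $P$. Then $P\notin\operatorname{Bs}|{-mK_X}|$ and
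\[
h^0(X,-mK_X)\ge m.
\]
\end{theorem}

Our main result removes every restriction on the terminal singularities.

\begin{theorem}[= Theorem~\ref{rigid}]\label{intro-rigid}
Every $\QQ$-factorial terminal member of the 31 families
\[
57,\ 60,\ 61,\ 64,\ 66,\ 68,\ 69,\ 72,\ 73,\ \dots,\ 95
\]
is birationally rigid. It is superrigid if the family is not one of $60$, $61$, $68$, $69$, $74$, $76$, $79$.
\end{theorem}

\begin{theorem}[= Theorem~\ref{nonrigid}]\label{intro-nonrigid}
Each of the families $67$, $70$ and $71$ has a $\QQ$-factorial terminal member with a $cE_8$ point that is not birationally rigid.
\end{theorem}

The families with $d\ge28$ are those numbered $67$ to $95$, and the families $70$ and $71$ have $d=30$. We obtain a complete answer in this range.

\begin{corollary}
In a family with $d\ge28$, all $\QQ$-factorial terminal members are birationally rigid if and only if the family is none of
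\[
X_{28}\subset\PP(1,1,4,9,14),\qquad X_{30}\subset\PP(1,1,4,10,15),\qquad X_{30}\subset\PP(1,1,6,8,15).
\]
In particular, all $\QQ$-factorial terminal members with $d>30$ are rigid, and this fails for $d=30$.
\end{corollary}

\subsection{Approach for Gorenstein points}

Nadel vanishing shows that sections of $-mK_X$ separate the weighted jets defined by a maximal extraction, provided that the curves through its center have large enough degree. Most of our families have too few sections for this. The argument treats smooth points and all $cA$, $cD$ and $cE$ points at once. For 28 of the 31 families it uses no classification of divisorial contractions. For the other three we add Kawakita's Riemann--Roch formula and a Weierstrass equation.

\subsection{Non-Gorenstein points}

In a degeneration, quotient points can collide to form points of type $cA/r$, $cAx/2$, $cAx/4$, $cD/2$, $cD/3$ or $cE/2$. Their extractions were classified by Hayakawa and Kawakita. We exclude all of them by comparing the degree of a curve with its intersection number with the exceptional divisor. The known results on quotient points assume quasismoothness elsewhere, so we treat those points here as well. Theorem~\ref{CPthm} is not used.

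We do not settle all families of lower degree.

\begin{question}
In which other families with $d\le27$ is every $\QQ$-factorial terminal member birationally rigid?
\end{question}

\subsection{Other works on birational rigidity of singular varieties}

Nadel vanishing was applied to superrigidity by de Fernex \cite{dF}. Comparing a colength with a number of sections is the method of Stibitz--Zhuang \cite{SZ}, Zhuang \cite{Zh} and Liu--Zhuang \cite{LZ}, who work in large dimension. Theorem~\ref{intro-ineq} adapts their idea to small anticanonical volume. The criteria in Sections~\ref{curves} and~\ref{invol} are variants of methods of \cite{CPR,CP,Ok18}. Non-rigid terminal members of families of lower degree appear in \cite{CM,Ok14,Pae}.

\section{Preliminaries}

\subsection{The method of maximal singularities}

Let $X$ be a Fano $3$-fold. Put $A=-K_X$ and $\deg C=A\cdot C$ for a $1$-cycle $C$. A \emph{form of degree $m$} is a nonzero section of $mA$. For an extremal divisorial contraction $\varphi\colon Y\to X$ with $Y$ terminal and exceptional divisor $E$, we write
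\[
B=-K_Y=\varphi^*A-aE,\qquad v(D)=\operatorname{ord}_E\varphi^*D.
\]
A tilde denotes a strict transform on $Y$. We call $\varphi$ a \emph{maximal extraction}, and $\varphi(E)$ a \emph{maximal center}, if $v(\cM)>na$ for some mobile linear system $\cM\sim_\QQ nA$.

\begin{theorem}[{\cite[Lemma 2.34]{Ok18}, see also \cite[Section 2]{KOPP}}]\label{criterion}
If every maximal extraction of $X$ initiates a Sarkisov self-link, then $X$ is birationally rigid. If there is no maximal extraction, then $X$ is superrigid.
\end{theorem}

Suppose that $\varphi(E)$ is a point $P$ of index $r$. We put
\[
\alpha=ra\in\mathbb Z,\qquad \delta=aE^3,\qquad e(C)=E\cdot\tilde C.
\]
A local section $\zeta$ of $mA$ is a semi-invariant function on the index one cover of $P\in X$. We say that it has \emph{class} $m$ modulo $r$ and \emph{weight} $\wt\zeta=r\,v(\dv\zeta)$. Comparing with $mB$ gives
\begin{equation}\label{cong}
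\wt\zeta\equiv\alpha m\pmod r.
\end{equation}
The weight is positive if $\zeta$ vanishes at $P$. Suppose that $\zeta$ vanishes on no branch of a curve $C$, and let $(\zeta\cdot C)^\sharp$ be their local intersection number on the cover. The projection formula gives
\begin{equation}\label{local}
e(C)\wt\zeta\le(\zeta\cdot C)^\sharp.
\end{equation}

\subsection{Divisorial contractions to Gorenstein points}

Let $r=1$ and $\fa_j=\{f\in\cO_{X,P}\mid v(f)\ge j\}$. A general hyperplane section $H$ through $P$ is at worst Du Val, so $(X,H)$ is plt by inversion of adjunction. Since $a$ and $v(H)$ are integers,
\begin{equation}\label{hyp}
0<v(H)\le a.
\end{equation}
Put $g_j=\dim\fa_j/\fa_{j+1}$, with $g_j=0$ for $j<0$.

\begin{theorem}[{Kawakita \cite[Section 2]{K05}}]\label{RR}
There is a finite collection $J$ of pairs $(r_i,v_i)$ of coprime integers with $0<v_i\le r_i/2$ such that $\operatorname{lcm}(r_i)E^3\in\mathbb Z$ and, for $j\ge0$,
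\[
g_j-g_{j-a}=c_j:=\Bigl(j+\frac12\Bigr)\delta+\beta_{j+1}-\beta_j,\qquad
\beta_j=\sum_i\frac{\overline{jv_i}\,(r_i-\overline{jv_i})}{2r_i}.
\]
Here the bar denotes the residue modulo $r_i$. In particular $\delta=2-2\beta_1$. Either $\sum v_i\le2$, or $J$ appears below.
\[
\begin{array}{lcc|lcc}
J&\delta&b&J&\delta&b\\\hline
(7,3)&2/7&2&(2,1),(3,1),(3,1)&1/6&3\\
(5,2),(2,1)&3/10&2&(7,2),(2,1)&1/14&4\\
(2,1),(2,1),(n,1)&1/n&2&(2,1),(3,1),(4,1)&1/12&4\\
(8,3)&1/8&3&(5,2),(4,1)&1/20&5\\
(5,2),(3,1)&2/15&3&(2,1),(3,1),(5,1)&1/30&6
\end{array}
\]
\end{theorem}

We have added the least $b>0$ with $c_b\ne0$. It is computed from the following expansion of $c_j$, where $q_+=\max\{q,0\}$:
\begin{equation}\label{cj}
c_j=1+\Bigl(2-\sum v_i\Bigr)j+\sum_i\sum_{l\ge1}\bigl[((j+1)v_i-lr_i)_+-(jv_i-lr_i)_+\bigr].
\end{equation}

\begin{lemma}\label{curvilinear}
Suppose that $\cO_{X,P}/\fa_{3a}$ is spanned by the powers of a function $y$ vanishing at $P$. Then $a=v(y)=1$, the collection $J$ appears in the table with $b\ge3$, and $\cO_{X,P}/\fa_b$ is spanned by the powers of $y$.
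\end{lemma}

\begin{proof}
Put $s=v(y)$. Then $s\le a$ by \eqref{hyp}. For $0\le j<3a$ we have $g_j=1$ if $s\mid j$ and $g_j=0$ otherwise. If $\sum v_i\le2$, then \eqref{cj} gives $g_a=1+c_a\ge2$. So $J$ is in the table. As $a$ divides $\operatorname{lcm}(r_i)\delta$, we have $a\le3$.

Suppose that $a\ge2$. Then $g_1=c_1=0$, so $s\ge2$. If $a=3$, then $J=\{(5,2),(2,1)\}$ and $g_3=1+c_3=2$, which is impossible. If $a=2$, then $s=2$ and $c_j=0$ for $0<j<6$. Hence $b=6$ and $\operatorname{lcm}(r_i)\delta=1$, which is also impossible. Thus $a=s=1$. Now $g_2=1$ gives $b\ge3$, and $g_j=1$ for $j<b$.
\end{proof}

\subsection{Divisorial contractions to non-Gorenstein points}

Let $r\ge2$. If $P$ is of type $\frac1r(1,c,r-c)$, then $\varphi$ is the blowup with weights $(1,c,r-c)$ \cite{Kw}. Thus $\alpha=1$ and $\delta=r/(c(r-c))$.

Otherwise, by \cite{Mo}, the cover is a hypersurface in semi-invariant coordinates $\zeta_1,\dots,\zeta_4$, where only $\zeta_4$ has the class of the equation. This class is $0$, except for $cAx/4$, where it is $2$. Let $k\ge2$ be the order of the equation along the $\zeta_4$-axis. We write $(w_1,\dots,w_4)$ for the weights of the coordinates. The following statements are read off from the classification, which is tabulated in \cite[Section 4]{Ch}.

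\begin{theorem}[Hayakawa \cite{H99,H00,H05}, Kawakita \cite{K05,K12}]\label{class}
In suitable analytic coordinates $\varphi$ is a weighted blowup, possibly after adding a fifth coordinate in case (4b). The following hold.
\begin{enumerate}
\item For $cA/r$, the equation is $\zeta_2\zeta_3+g(\zeta_1^r,\zeta_4)$, the classes are $(1,c,-c,0)$, and the weights are $(\alpha,w_2,w_3,r)$. The weight of $g$ is $w_2+w_3$. It is a multiple of $\alpha r$ and is at most $kr$. If $cc'\equiv1 \pmod r$, then $(\alpha-c'w_2)/r$ is an integer prime to $w_2$. We have $\delta=1/w_2+1/w_3$.
\item For $cD/3$, the classes are $(1,1,2,0)$ and $\alpha=1$. The weights are $(1,4,2,3)$ or $(1,4,5,6)$, with $\delta=3/4$ or $3/10$.
\item For $cAx/4$ with $k\le5$, the classes are $(1,1,3,2)$ and $\alpha=1$. The weights are $(1,1,3,2)$, $(1,5,3,2)$ or $(1,5,7,2)$, with $\delta=4/3$, $4/5$ or $4/7$. The last case requires $k=5$.
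\item If $r=2$, then one of the following holds.
\begin{enumerate}
\item The type is $cAx/2$, with equation $\zeta^2+\zeta'^2+\phi$, where $\phi$ is a series of multiplicity $2l\ge4$ in the other two variables. Then $\delta\ge4/(l+2)$ and $\wt\zeta,\wt\zeta'\ge l$.
\item We have $\delta\ge2/k$. If $\alpha=1$ and $\delta<2/3$, then only one coordinate has weight $1$.
\item The weights are $(1,j,j+2,4)$ with $j$ odd and $3\le j\le2k-3$. Here $\alpha=1$ and $\delta=1/j$.
\item The type is $cE/2$, so $k=3$. The weights are $(1,3,7,4)$, $(1,5,9,6)$ or $(2,4,8,6)$, with $\delta=2/7$, $2/15$ or $1/6$. Here $\alpha=w_1$, and the quadratic part of the equation is $\zeta_3^2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $k=2$ and $r\ge3$, parts (1) and (2) leave the following weights in the cases that we need. In each of them $\alpha=w_1$.
\begin{equation}\label{rows}
\begin{array}{l|l|l}
r&\text{classes}&\text{weights}\\\hline
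3,4,5&(1,1,r-1,0)&(1,1,r-1,r),\ (1,1,2r-1,r),\ (1,r+1,r-1,r),\\
&&(2,r+2,r-2,r),\ \text{and }(1,4,5,6)\text{ if }r=3\\
5&(1,2,3,0)&(1,2,3,5),\ (1,2,8,5),\ (1,7,3,5),\ (2,9,1,5)\\
7&(1,3,4,0)&(1,3,4,7),\ (1,3,11,7),\ (1,10,4,7),\ (2,13,1,7)
\end{array}
\end{equation}

\section{Inequalities at a maximal center}

\subsection{Main inequality}

\begin{theorem}\label{main-ineq}
Let $\varphi$ be a maximal extraction centered at a Gorenstein point $P$, and let $m\ge1$. Suppose that $\deg C\ge(m+1)^2A^3/4$ for every curve $C$ through $P$. Then
\[
H^0(X,mA)\longrightarrow\cO_{X,P}/\fa_{ma}
\]
is surjective. In particular, $P\notin\operatorname{Bs}|mA|$ and $h^0(X,mA)\ge m$.
\end{theorem}

\begin{proof}
Take $\cM\sim_\QQ nA$ with $v(\cM)>na$, and a rational number $c<m+1$ with $c\,v(\cM)>(m+1)na$. Let $g\colon W\to X$ be a log resolution of $\cM$ that dominates $Y$, and let $Z$ be the fixed part of $g^*\cM$. Put
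\[
\mathcal F=g_*\cO_W\bigl(\lceil K_W+(m+1)g^*A-\tfrac cnZ\rceil\bigr)\subset\cO_X(mA).
\]
The divisor $(m+1)g^*A-\frac cnZ$ is nef and big. Kawamata--Viehweg vanishing and the Leray sequence give $H^1(X,\mathcal F)=0$. The quotient $\cO_X(mA)/\mathcal F$ is supported in the non-klt locus of $(X,\frac cn\cM)$.

Suppose that this locus contains a curve $C$. Then $(X,\frac{m+1}n\cM)$ is not log canonical along $C$, and $X$ is smooth at the generic point of $C$. By Corti's surface inequality \cite[Theorem 3.1]{Co}, the intersection of two general members of $\cM$ contains $C$ with coefficient greater than $4n^2/(m+1)^2$. So $\deg C<(m+1)^2A^3/4$, and $P\notin C$.

It follows that $H^0(X,mA)$ surjects onto $\cO_{X,P}/\mathcal F_P$. Every $f\in\mathcal F_P$ satisfies
\[
v(f)>\tfrac cnv(\cM)-a-1>ma-1,
\]
so $\mathcal F_P\subset\fa_{ma}$. Finally, let $h$ define a general hyperplane section through $P$. By \eqref{hyp}, the functions $1,h,\dots,h^{m-1}$ are linearly independent modulo $\fa_{ma}$.
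\end{proof}

\subsection{Curves through a maximal center}\label{curves}

Let $P$ have any index. The \emph{slope} of a form $f$ of positive degree is $\sigma(f)=\wt f/\deg f$. We put
\[
\tau=\max\{\alpha,\ \sup\nolimits_f\sigma(f)\}<\infty.
\]

\begin{lemma}\label{test}
The extraction $\varphi$ is not maximal if every irreducible curve $C$ through $P$ satisfies
\begin{equation}\label{good}
rA^3e(C)\le\tau\delta\deg C.
\end{equation}
This inequality holds if some form $f$ not vanishing identically on $C$ satisfies
\begin{equation}\label{slope}
\tau\delta\sigma(f)\ge r^2A^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $D,T$ be effective $\QQ$-divisors with no common component. The cycle $\tilde D\cdot\tilde T$ is the strict transform of $D\cdot T$ plus an effective cycle in $E$. Since $-E$ is $\varphi$-ample,
\begin{equation}\label{DT}
e(D\cdot T)\ge v(D)v(T)E^3,
\end{equation}
with equality if $\tilde D\cap\tilde T\cap E$ is finite.

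Suppose that $v(\cM)>na$, and let $nD$ be a general member of $\cM$. We can choose $T\sim_\QQ A$ with $v(D)v(T)>a\tau/r$, either as a multiple of a second general member or as a multiple of the divisor of a form. Then $\deg(D\cdot T)=A^3$ and $e(D\cdot T)>\tau\delta/r$. So some component violates \eqref{good}. The second assertion follows from $e(C)\le r\deg C/\sigma(f)$, which is a consequence of \eqref{local}.
\end{proof}

A set of forms \emph{isolates} $P$ if $P$ is an isolated point of their common zero locus. Thus $\varphi$ is not maximal if all forms in an isolating set satisfy \eqref{slope}. If an integral curve $\Gamma$ is cut out by two forms of degrees $1$ and $m$, then \eqref{good} for $\Gamma$ reads
\begin{equation}\label{gamma}
r\,e(\Gamma)\le m\tau\delta.
\end{equation}

\begin{lemma}\label{negative}
Let $S,T$ be the divisors of two forms of slope $\alpha$, with no common component. If $B\cdot C\le0$ for every curve $C\subset\tilde S\cap\tilde T$, then $\varphi$ is not maximal.
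\end{lemma}

\begin{proof}
Otherwise $B$ is a positive combination of an ample class and the mobile class $\tilde\cM$. Hence $B$ is big on a component $G$ of $\tilde T$. The class of $\tilde S$ is a positive multiple of $B$. Its pullback $N$ to a resolution of $G$ is therefore effective and big, and has nonpositive degree on each of its own components. The positive part $N_+$ of its Zariski decomposition is supported on $N$. So $N_+^2=N_+\cdot N\le0$, contradicting bigness.
\end{proof}

\subsection{Birational involutions}\label{invol}

\begin{lemma}\label{double}
Let $\psi$ be a morphism of generic degree $2$ from $Y$ onto a weighted projective $3$-space, with $\psi^*\cO(1)\sim_\QQ B$. If $\varphi$ is maximal, then it initiates a Sarkisov self-link.
\end{lemma}

\begin{proof}
A curve $C$ contracted by $\psi$ has $B\cdot C=0$ and $E\cdot C>0$, so $\tilde\cM\cdot C<0$. As $\tilde\cM$ is mobile, $\psi$ contracts no divisor. The covering involution $\iota$ is therefore an isomorphism in codimension $1$, and $E+\iota_*E$ is a multiple of $B$ in $N^1(Y)$. Thus $\iota_*E\ne E$. Either $\iota$ is the flop of the contracted curves, or it is an automorphism exchanging the two extremal rays. In both cases $\varphi\iota\varphi^{-1}$ is a self-link.
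\end{proof}

\section{Non-rigid hypersurfaces}

\begin{theorem}\label{nonrigid}
Each of the families $67$, $70$ and $71$ has a $\QQ$-factorial terminal member with a $cE_8$ point that is not birationally rigid.
\end{theorem}

\begin{proof}
Let $x,y,z,t,w$ be the coordinates in order of degree, and let $P_x,\dots,P_w$ be the coordinate points. Each equation below has five terms, which we multiply by general constants. The same constants are used for $X$ and $X'$.

For family 67, put $u=xz-y^5$. On $\PP(1_y,1_s,4_z,5_t,10_w)$ put $p=y^5+zs$. Let
\[
X\colon w^2+xt^3+z^7+x^3u^5+z^3y^{16},\qquad
X'\colon w^2+pt^3+z^5+p^3s^5+zy^{16}.
\]
The map $(y:u/z:z:t/z:w/z)$ is birational from $X$ to $X'$.

For family 70, put $u=xz-y^5$ and let
\[
X\colon w^2+t^3+tz^5+x^5u^5+xz^2y^{21},\qquad
X'\colon w^2+t^3+tz^5+x^5u^5-uzy^{21}.
\]
The birational involution $x\mapsto y^5/z-x$ preserves $xu$ and exchanges $X$ with $X'$.

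For family 71, put $u=xt-y^9$ and let
\[
X\colon w^2+z^5+zt^3+x^3u^3+xt^2y^{13},\qquad
X'\colon w^2+z^5+zt^3+x^3u^3-uty^{13}.
\]
These are exchanged by $x\mapsto y^9/t-x$.

By Bertini's theorem we only have to test quasismoothness on the base loci. In family 67, the base locus for $X$ is $P_x$ together with the line $x=z=w=0$, where the $x$-derivative is $t^3$. For $X'$ it is the smooth point $P_y$ together with the line $y=z=w=0$, where the $z$-derivative is $st^3$. In family 70 the base loci lie in $t=w=0$, where the $t$-derivative is $z^5$. In family 71 they lie in $z=w=0$, where the $z$-derivative is $t^3$. In these two families only $P_x$ and $P_y$ remain, and $X'$ is smooth at $P_y$.

At each non-quasismooth point the equation is $w^2+f_0$ plus terms of higher weight. Here $f_0$ is weighted homogeneous with an isolated singularity, and is given up to nonzero coefficients below.
\[
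\begin{array}{l|l|l|l|c}
\text{variety}&\text{point}&f_0&\text{type}&\deg f_0\\\hline
X\ (67,70)&P_x&t^3+u^5+y^{31}&cE_8&465\\
X\ (71)&P_x&u^3+z^5+y^{31}&cE_8&465\\
X\ (67)&P_y&x^3+z^3+xt^3&cD_4&9\\
X\ (70)&P_y&t^3+xz^2+x^5&cD_4&15\\
X\ (71)&P_y&x^3+xt^2+z^5&cD_4&15\\
X'\ (67)&P_s&p^3+pt^3+y^{21}&cE_7&63\\
X'\ (67)&P_t&zs+y^5&cA/5&5\\
X'\ (70)&P_x&t^3+u^5+uy^{26}&cE_8&195\\
X'\ (71)&P_x&u^3+z^5+uy^{22}&cE_8&165
\end{array}
\]
The other singular points are the terminal quotient points that occur on quasismooth members. So $X$ and $X'$ are terminal.

The degree of $f_0$, taken with respect to integral weights, is always odd. The monodromy eigenvalues of $f_0$ thus have odd order, and adding $w^2$ multiplies them by $-1$. Hence $1$ is not an eigenvalue, and every link is a rational homology sphere. The local class groups are then finite \cite{Fl}, so $X$ and $X'$ are $\QQ$-factorial. They have Picard number $1$ by the Lefschetz theorem.

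In family 67, the anticanonical degrees of $X$ and $X'$ are $1/18$ and $1/10$. In the other two, $X$ has two Gorenstein singular points and $X'$ has one. So $X\not\cong X'$.
\end{proof}

\section{Fano 3-fold weighted hypersurfaces of index 1}

\begin{setting}\label{setting}
Let $X=(F=0)\subset\PP(1,a_1,a_2,a_3,a_4)$ be a $\QQ$-factorial terminal member of a family in Table~\ref{families}. The coordinates are $x,y,z,t,w$, and $A=\cO_X(1)$.
\end{setting}

\begin{theorem}\label{rigid}
The variety $X$ is birationally rigid. It is superrigid if its row in Table~\ref{families} has no mark QI or EI.
\end{theorem}

The table lists the possible quotient points. An \emph{edge} such as $yw$ is the line joining $P_y$ and $P_w$. The entry $(r,c)$ means the type $\frac1r(1,c,r-c)$, and $c$ is omitted when it equals $1$. An endpoint with the same index as its edge is counted with the edge. The marks after the colons are explained in Section~\ref{quot}.

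{\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{longtable}{llllll}
\caption{The 31 families}\label{families}\\\hline
No.&$a_1,\dots,a_4$&$A^3$&Monomials in $F$&Vertices&Edges\\\hline\endfirsthead
\hline No.&$a_1,\dots,a_4$&$A^3$&Monomials in $F$&Vertices&Edges\\\hline\endhead
57&3,4,5,12&1/30&$w^2,t^4z$&$t(5,2){:}\,xyz$&$yw(3)$, $zw(4){:}\,\Gamma$\\
60&4,5,6,9&1/45&$w^2t,t^4$&$z(5){:}\,xyw$; $w(9,4)$:\,QI&$yt(2)$, $tw(3)$\\
61&4,5,7,9&5/252&$w^2t,t^3y,z^5$&$y(4){:}\,\diamond$; $t(7,2)$:\,EI; $w(9,4)$:\,QI&\\
64&2,5,6,13&1/30&$w^2,t^4y$&$z(5,2){:}\,xyt^*$; $t(6){:}\,xyz$&$yt(2)$\\
66&5,6,7,9&1/70&$w^3,t^3z,z^3w,y^4t$&$y(5){:}\,\diamond$; $z(6){:}\,\Gamma$; $t(7,2){:}\,xyz$&$zw(3)$\\
68&3,4,7,14&1/42&$w^2,z^7$&$y(3){:}\,xzt$&$zw(2)$, $tw(7,3)$:\,EI\\
69&4,6,7,11&1/66&$w^2z,t^4$&$z(6){:}\,xyw$; $w(11,4)$:\,QI&$yz(2)$\\
72&2,3,10,15&1/30&$w^2,t^3$&&$yt(2)$, $zw(3){:}\,\Gamma$, $tw(5,2)$\\
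73&2,6,7,15&1/42&$w^2,z^5$&$t(7){:}\,xyz$&$yz(2)$, $zw(3)$\\
74&3,4,10,13&1/52&$w^2z,t^3$&$z(4){:}\,\Gamma$; $w(13,3)$:\,QI&$zt(2)$\\
75&4,5,6,15&1/60&$w^2,t^5$&$y(4){:}\,xzt$&$yt(2)$, $tw(3)$, $zw(5){:}\,\Gamma$\\
76&5,6,8,11&1/88&$w^2t,t^3z$&$t(8,3)$:\,EI; $w(11,5)$:\,QI&$zt(2)$\\
77&2,5,9,16&1/45&$w^2,t^3z$&$z(5){:}\,xyt$; $t(9,2){:}\,xyz^*$&$yw(2)$\\
78&4,5,7,16&1/70&$w^2$&$z(5){:}\,xyt$; $t(7,2){:}\,xyz$&$yw(4)$\\
79&3,5,11,14&1/70&$w^2z,t^3$&$z(5){:}\,xyw$; $w(14,3)$:\,QI&\\
80&3,4,10,17&1/60&$w^2,t^3z$&$y(3){:}\,xzt$; $z(4){:}\,xyt$; $t(10,3){:}\,xyz^*$&$zt(2)$\\
81&4,6,7,17&1/84&$w^2,t^4z,z^5y$&$y(4){:}\,xzt$; $z(6){:}\,\Gamma$; $t(7,3){:}\,xyz$&$yz(2)$\\
82&1,5,12,18&1/30&$w^2,t^3$&$z(5,2){:}\,xyt^*$&$tw(6)$\\
83&3,4,11,18&1/66&$w^2,t^3y$&$t(11,4){:}\,xyz^*$&$zw(2)$, $yw(3)$\\
84&7,8,9,12&1/168&$w^3,t^4$&$y(7,2){:}\,xzw^*$; $z(8){:}\,xyw$&$tw(3)$, $zw(4)$\\
85&3,5,11,19&2/165&$w^2,t^3z,z^7y$&$y(3){:}\,xzt$; $z(5){:}\,\Gamma$; $t(11,3){:}\,xyz^*$&\\
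86&5,6,8,19&1/120&$w^2$&$y(5){:}\,xzt$; $z(6){:}\,xyt$; $t(8,3){:}\,xyz$&$zt(2)$\\
87&5,7,8,20&1/140&$w^2,t^5$&$z(7){:}\,xyw$&$tw(4)$, $yw(5,2)$\\
88&1,6,14,21&1/42&$w^2,t^3$&&$zt(2)$, $zw(3)$, $tw(7)$\\
89&2,5,14,21&1/70&$w^2,t^3$&$z(5){:}\,xyt$&$yt(2)$, $tw(7,2)$\\
90&3,4,14,21&1/84&$w^2,t^3$&$z(4){:}\,xyt$&$zt(2)$, $yw(3)$, $tw(7,3)$\\
91&4,5,13,22&1/130&$w^2,t^3z$&$z(5,2){:}\,xyt$; $t(13,4){:}\,xyz^*$&$yw(2)$\\
92&3,5,16,24&1/120&$w^2,t^3$&$z(5){:}\,xyw$&$yw(3)$, $tw(8,3)$\\
93&7,8,10,25&1/280&$w^2$&$y(7,3){:}\,xzt^*$; $z(8){:}\,xyt$&$zt(2)$, $tw(5,2)$\\
94&4,5,18,27&1/180&$w^2,t^3$&$y(4){:}\,xzt$; $z(5,2){:}\,xyt$&$yt(2)$, $tw(9,4)$\\
95&5,6,22,33&1/330&$w^2,t^3$&$y(5,2){:}\,xzt$&$zt(2)$, $zw(3)$, $tw(11,5)$\\\hline
\end{longtable}}

\subsection{Singular points and degrees of curves}

\begin{lemma}\label{locations}
The monomials in Table~\ref{families} occur in $F$, in any system of coordinates. After a coordinate change, a non-Gorenstein point $P\in X$ that is not a quotient singularity is one of the following.
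\begin{enumerate}
\item $P=P_y$, $r=a_1$ and $k=2$, in family $57$, $78$, $83$, $87$, $90$ or $92$.
\item $P=P_z$, $r=a_2=a_1+1$ and $k=2$, in family $57$, $72$ or $75$.
\item $P=P_t$, $r=7$ and $k=2$, in family $68$.
\item $P$ is of type $cAx/4$ at the vertex of weight $4$. Here $k=3$ in family $74$, $80$, $90$ or $94$, and $k\le5$ in family $75$ or $81$.
\item $r=2$. Here $k=2$ in family $60$, $69$, $75$, $77$ or $81$, and $k\le4,3,5,3$ in families $64,72,73,89$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
No three weights have a common factor. So the singular locus of the ambient space consists of vertices and edges, and the orbifold charts of $X$ are its index one covers.

Suppose that the vertex of a coordinate $x_i$ of degree $a_i>1$ lies on $X$. If $X$ is quasismooth there, then $F$ contains a monomial $x_i^mx_j$ with $j\ne i$. Otherwise Mori's classification gives $j\ne i$ such that either $d\equiv a_j\equiv0\pmod{a_i}$, or $a_i=4$ and $d\equiv a_j\equiv2\pmod4$. Applying this at each vertex yields the listed monomials.

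By the same classification, a non-quotient point lies on an edge, and $k\ge2$ is the order at $P$ of the restriction of $F$ to that edge. This restriction is a monomial times a binary form in two powers of the edge coordinates. Its degree gives the list. For instance, on the edge $yt$ of family 75 it is $t\,q(t^2,y^3)$ with $q$ quadratic, which gives the entries for that family in (4) and (5).
\end{proof}

\begin{lemma}\label{degree}
Every curve $C\subset X$ has $\deg C\ge A^3$. If $x$ does not vanish identically on $C$, then $\deg C\ge4A^3$. No curve is a maximal center.
\end{lemma}

\begin{proof}
Let $\rho$ be the largest index in the row of the table. In every row, $a_2\rho A^3\le1$ and $4\rho A^3\le1$. If a form of degree $m$ does not vanish identically on $C$, then $m\deg C\ge1/\rho$. Since $F$ contains a monomial in $t,w$ alone, one of $x,y,z$ does not vanish identically on $C$. This gives both bounds. If $C$ were a maximal center, then $\operatorname{mult}_C\cM>n$, and intersecting two general members would give $\deg C<A^3$.
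\end{proof}

\subsection{Gorenstein points}

\begin{proposition}\label{Gor}
No Gorenstein point of $X$ is a maximal center.
\end{proposition}

\begin{proof}
Let $\varphi$ be a maximal extraction with Gorenstein center $P$. By Lemma~\ref{degree}, Theorem~\ref{main-ineq} applies with $m=1$. We may therefore assume that $x(P)=1$ and $y(P)=z(P)=0$. The theorem now applies with $m\le3$. In particular $h^0(X,3A)\ge3$, which leaves only the families $72$, $82$ and $88$.

In these families put $h=a_1+a_2\ge5$. Then $a_3=2h$ and $A^3=1/(a_1a_2h)$. We may write the chart $x=1$ as
\[
w^2=t^3+p(y,z)t+q(y,z).
\]

\emph{Step 1: the extraction.} The powers of $y$ span $\cO_{X,P}/\fa_{3a}$. In families 82 and 88 this is the surjectivity for $m=3$. In family 72 the functions $1,y$ span $\cO_{X,P}/\fa_{2a}$, so $y^2\in\fa_{2a}$, and \eqref{hyp} gives $v(y)=a$. The space $\cO_{X,P}/\fa_{3a}$ has dimension at most $3$, so it has the basis $1,y,y^2$.

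Lemma~\ref{curvilinear} gives $a=v(y)=1$ and a polynomial $\phi$ of degree less than $b$ such that $z'=z-\phi(y)$ has $v(z')\ge b$. The table in Theorem~\ref{RR} gives
\begin{equation}\label{bdelta}
b\delta\ge\tfrac15,\qquad (b-1)\delta\ge\tfrac15\ \text{ if }b\le5,\qquad (b-1)\delta=\tfrac16\ \text{ if }b=6.
\end{equation}

\emph{Step 2: we have $v(t)\ge2(b-1)$.} Adjoin the roots $e_1,e_2,e_3$ of the cubic to $\mathbb C(X)$ and extend $v$. Order the numbers $\nu_i=v(t-e_i)$ so that $\nu_1\ge\nu_2\ge\nu_3$.

The logarithmic order $\operatorname{ord}_E\omega+1$ of a rational $3$-form $\omega$ is unchanged by finite extensions, once it is normalized in the same way as $v$. For $df_1\wedge df_2\wedge df_3$ it is at least $\sum v(f_i)$. The local generator
\[
\frac{dy\wedge dz\wedge dt}{w}=\frac{dy\wedge dz'\wedge d(t-e_1)}{w}
\]
of $K_X$ has logarithmic order $2$. Hence $v(w)\ge b-1+\nu_1$. Since $2v(w)=\nu_1+\nu_2+\nu_3$, we get $\nu_3\ge2(b-1)$. The claim follows from $3t=\sum(t-e_i)$.

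\emph{Step 3: the curve $y=z=0$.} This curve is irreducible, and $t$ does not vanish identically on it. We have $\sigma(t)\ge(b-1)/h$, so \eqref{slope} holds if $\tau(b-1)\delta\ge1/(a_1a_2)$. By \eqref{bdelta}, only family 82 with $b=6$ needs checking. There $z'$ comes from a form of degree $5$, so $\tau\ge6/5$, which suffices.

\emph{Step 4: the other curves.} Blow up the smooth point $(1:0:0)\in\PP(1,a_1,a_2)$ with weights $(1,b)$ in $(y,z')$. Let $G$ be the exceptional curve and $L$ the pullback of $\cO(1)$. On forms in $x,y,z$ we have $v\ge\operatorname{ord}_G$.

Let $\varepsilon$ and $T$ be the largest numbers for which $L-\varepsilon G$ is nef and $L-TG$ is pseudoeffective. The surface has Picard number $2$, so these two classes are orthogonal. Thus $\varepsilon T=b/(a_1a_2)$. We have $\tau\ge T$. For any curve $C$ through $P$ other than $y=z=0$, there are forms with slope at least any given number below $\varepsilon$ that do not vanish identically on $C$. Since
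\[
\tau\delta\varepsilon\ge\frac{b\delta}{a_1a_2}\ge\frac1{5a_1a_2}\ge A^3,
\]
passing to the limit gives \eqref{good} for $C$. This contradicts Lemma~\ref{test}.
\end{proof}

\subsection{Quotient points}\label{quot}

\begin{proposition}\label{quotient}
The extraction of a non-Gorenstein quotient point $P\in X$ is not maximal, unless $P$ is marked QI or EI and the extraction initiates a self-link.
\end{proposition}

\begin{proof}
Here \eqref{slope} reads
\begin{equation}\label{qtest}
\tau\sigma(f)\ge rc(r-c)A^3.
\end{equation}
By \eqref{cong}, a coordinate of degree $m$ vanishing at $P$ has slope at least $\bar m/m$, where $\bar m\in\{1,\dots,r\}$ is its residue.

\emph{Unmarked edges and unstarred triples.} At an unmarked edge point, take the three coordinates vanishing on the edge. At a vertex marked by a triple, take that triple. It isolates $P$ because a power of the remaining coordinate occurs in $F$. In each such entry, all three numbers $\bar m/m$ are at least $rc(r-c)A^3$. So Lemma~\ref{test} applies.

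\emph{Starred triples.} Among the coordinates occurring linearly in the local equation, let $\xi$ have the largest degree $m$. In each case, the other terms of weight $\bar m$ are absorbed by a homogeneous change of $\xi$. After this change, $\wt\xi\ge\bar m+r$.

At $P_t$ in families $77,80,83,85,91$ this gives $\tau\ge\frac{14}5,\frac72,\frac{14}3,\frac{16}5,\frac{18}5$. These numbers equal $rc(r-c)A^3$, and $x,y,z$ have slope at least $1$. In family 82 it gives $\tau\ge6$. In families $64,84,93$, either $\xi=x$ and $\tau\ge r+1$, or $\xi=t,z,z$, respectively, and $\sigma(\xi)\ge1$. In every case the triple now satisfies \eqref{qtest}.

\emph{The mark $\Gamma$.} In families $57,66,72,74,75$, the functions $x,y$ are two of the three orbifold coordinates. In families 81 and 85, the initial term of $y$ modulo $x$ is a nonzero multiple of $t^4$ and $t^3$, respectively. So $x$ and $y$ have slope $1$, and their strict transforms share no curve in $E$.

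Up to coefficients, $F(0,0,z,t,w)$ is as follows, where the bracketed terms may be absent:
\begin{gather*}
w^2+t^4z+[wz^3+z^6]\ (57),\quad w^3+z^3w+t^3z\ (66),\quad w^2+t^3+[wz^5+z^{10}]\ (72),\\
w^2z+t^3+z^5t\ (74),\quad w^2+t^5+[wz^3+z^6]\ (75),\quad w^2+t^4z\ (81),\quad w^2+t^3z\ (85).
\end{gather*}
Thus $\Gamma=(x=y=0)$ is integral, and $B\cdot\tilde\Gamma=a_1(A^3-\delta/r^2)<0$. Lemma~\ref{negative} applies.

\emph{The mark $\diamond$ in family 61.} The right side of \eqref{qtest} is $5/21$. If $y^4w\in F$, we can arrange $\wt w\ge5$ and use $x,t,w$. If neither $y^4w$ nor $y^5z$ occurs, then $\wt x\ge5$ and we use $x,z,t,w$.

In the remaining case, remove $y^6x$ by changing $z$. Then $z$ has weight $5$, with initial term a nonzero multiple of $w^2t$ modulo $x$. The curve $x=z=0$ is $t(w^2+t^2y)=0$. Its components have degrees $1/36$ and $1/14$. The first has $e=1$, so the second has $e=2/3$ by \eqref{DT}. Both are $B$-negative, and Lemma~\ref{negative} applies.

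\emph{The mark $\diamond$ in family 66.} The right side of \eqref{qtest} is $2/7$. If $y^3z^2\in F$, we use $x,t,w$. Otherwise remove $y^5x^2$ and $y^4xz$ by changing $t$. Then $t$ has weight $7$, with initial term a nonzero multiple of $z^3w$ modulo $x$. The curve $x=t=0$ is $w(w^2+z^3)=0$. Its components have degrees $1/30$ and $1/15$, with $e=1$ and $e=3/4$. Again both are $B$-negative.

\emph{The mark QI.} The forms $x,y,z,t$ lift to sections of $B,a_1B,a_2B,a_3B$. They have no common zero on $Y$, since three of them restrict to the coordinates of $E$. As $F$ is quadratic in $w$, Lemma~\ref{double} applies.

\emph{The mark EI.} The forms $x,y,z$ lift to sections of $B,a_1B,a_2B$ with no common zero on $E$. Indeed, in family 68 they are the orbifold coordinates. In families 61 and 76 two of them are orbifold coordinates, and the third has initial term a nonzero multiple of $w^2$ modulo those two.

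Their only common zero on $Y$ is a point $P'$ of index $h=a_1+a_2$. It is $P_w$ in families 61 and 76, and the other point of index $7$ in family 68. Thus $B$ is nef, and $B^3=A^3-\delta/r^2=1/(a_1a_2h)$.

Twist the Koszul complex of the three sections by $2hB$. It resolves a sheaf supported at $P'$, since index one covers are Cohen--Macaulay. Its terms are sums of sheaves $\cO_Y(jB)$ with $j\ge0$, which have no higher cohomology by Kawamata--Viehweg vanishing. So some section $\theta$ of $2hB$ does not vanish at $P'$. The morphism $(x:y:z:\theta)\colon Y\to\PP(1,a_1,a_2,2h)$ has degree $2ha_1a_2B^3=2$, and Lemma~\ref{double} applies.
\end{proof}

\subsection{Other points of index at least 3}

We use the following observation repeatedly. Suppose that $\wt x=1$ and that the initial term of a coordinate $\xi$ is a multiple of $x^j$, with $j\le\deg\xi$. A homogeneous change of $\xi$, using the coordinate that does not vanish at the vertex $P$, then raises its weight by at least $r$. We call this \emph{normalizing} $\xi$.

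\begin{proposition}\label{higher}
The points in Lemma~\ref{locations}(1)--(4) are not maximal centers.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma~\ref{test}. When $w^2\in F$, we complete the square.

\emph{Case (1).} The forms $x,z,t$ isolate $P$, and $r^2A^3=2r/(a_2a_3)\le\delta$. It suffices to show
\[
\tau\delta N\ge2r,\qquad\text{where } N=\min\{a_3\wt z,\ a_2\wt t\}.
\]
For $r=3,4,5$, congruence \eqref{cong} gives $N\ge5,7,16$ if $\alpha=1$, and $N\ge4,10,7$ if $\alpha=2$. This settles all weights in \eqref{rows} except
\[
(1,4,2,3),\quad(1,4,5,6),\quad(1,5,3,4),\quad(1,7,3,5).
\]
It settles these too if $\wt x>1$, because then $\tau\ge r+1$.

Let $\wt x=1$. For $i=2,3$, the only monomials in the class of $\zeta_i$ with weight less than $w_i$ are powers of $\zeta_1$. After normalizing, $z$ and $t$ therefore have weight at least the corresponding one of $w_2,w_3$. Their degrees satisfy the same bounds. So $\delta N\ge\delta w_2w_3=2r$.

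\emph{Case (2).} For $r=3,4,5$ we have $r^2A^3=\frac3{10},\frac8{15},\frac5{12}$, which is at most $\delta$. By \eqref{cong}, $\tau\sigma(x)\ge1$ and $\tau\sigma(y)\ge1$. So only the integral curve $\Gamma=(x=y=0)$ remains, and we must show
\[
r\,e(\Gamma)\le(r-1)\tau\delta.
\]
On the cover, $\Gamma$ is $w^2+t^r=0$. Hence $(t\cdot\Gamma)^\sharp=2$ and $(\zeta_4\cdot\Gamma)^\sharp=r$, and \eqref{local} gives $e(\Gamma)\le r/w_4$. This suffices if $\wt x>\alpha$, since then $\tau\ge r+1$. It also suffices for the weights $(1,1,r-1,r)$, $(2,5,1,3)$ and $(2,6,2,4)$. So assume $\wt x=\alpha$.

For the weights $(1,r+1,r-1,r)$, $(2,7,3,5)$ and $(1,4,5,6)$, the linear part of $\zeta_2$ involves $t$, since otherwise $\wt x>\alpha$. So $e(\Gamma)\le2/w_2$, which suffices for the first two. For the third, normalizing $y$ gives $\wt y\ge5$ and $\tau\ge5/2$, which again suffices.

For $(1,1,2r-1,r)$, we use the equation $\zeta_2\zeta_3+g=0$. Since $g$ has weight $2r$, its term of least order on $\Gamma$ is $\zeta_4^2$. Thus
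\begin{equation}\label{sum}
(\zeta_2\cdot\Gamma)^\sharp+(\zeta_3\cdot\Gamma)^\sharp=2r.
\end{equation}
Both summands are at least $2$, so $e(\Gamma)\le(2r-2)/(2r-1)$. This is the required bound.

\emph{Case (3).} Here $r^2A^3=7/6$ and
\[
F=w^2+t^3f_7+t^2f_{14}+tf_{21}+f_{28},\qquad f_j\in\mathbb C[x,y,z].
\]
Let $\alpha=1$. The forms $x,y,z$ isolate $P$ and have slope at least $1$, so we need $\tau\delta\ge7/6$. The equation shows that $\wt f_7\ge14$, and $f_7\ne0$ because $P$ is of type $cA/7$. So $\tau\ge2$, which suffices for $(1,3,4,7)$. For $(1,10,4,7)$, normalizing $y$ gives $\tau\ge10/3$. For $(1,3,11,7)$, subtracting a combination of $x^4$ and $xy$ from $z$ gives $\tau\ge11/4$. Both bounds suffice.

For $(2,13,1,7)$, the forms $x,y$ satisfy \eqref{slope}. The curve $\Gamma=(x=y=0)$ is $w^2+z^7=0$. A function of class $1$ has order at least $4$ on its cover, so \eqref{sum} holds again. Hence $e(\Gamma)\le12/13$, which gives \eqref{gamma} with $m=3$.

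\emph{Case (4).} In families 81 and 94, the forms $x,z,t$ isolate $P$. Their slopes are at least $1/3$ and $1/9$, respectively, while $\delta\ge4/7$ and $\delta\ge4/5$. So \eqref{slope} holds.

In families $74,80,90$, the forms $x,y$ satisfy \eqref{slope}. The cover of $\Gamma=(x=y=0)$ is $w^2+t^3=0$, and we need $4e(\Gamma)\le3\tau\delta$. Applying \eqref{local} to $t$ gives $e(\Gamma)\le1$. This suffices unless the weights are $(1,5,3,2)$ and $\wt x=1$. In that case the linear part of $\zeta_2$ involves $w$, so $e(\Gamma)\le3/5$, as required.

In family 75 we have $r^2A^3=4/15$, $\sigma(z)\ge1/5$ and $\sigma(t)\ge1/3$. The forms $x,z,t$ satisfy \eqref{slope} if $\delta=4/3$ or $\wt x\ge5$. Otherwise normalize $z$, so that $\sigma(z)\ge1$. This settles $(1,5,3,2)$. For $(1,5,7,2)$ we have $k=5$, and the only remaining curve is $\Gamma=(x=z=0)$, given by $w^2+t^5=0$. Applying \eqref{local} to $\zeta_3$ gives $e(\Gamma)\le5/7$, which gives \eqref{gamma} with $m=5$.
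\end{proof}

\subsection{Other points of index 2}

\begin{proposition}\label{two}
The points in Lemma~\ref{locations}(5) are not maximal centers.
\end{proposition}

\begin{proof}
In families $64,72,73,77,89$ we may assume $P=P_y$, and then $x,z,t$ isolate $P$. In families $60,69,75,81$, the point is isolated by the two coordinates of odd degree other than $w$, together with the form of degree $12$ that defines it on its edge. By \eqref{cong}, all these forms have slope at least $5A^3$. So Lemma~\ref{test} applies if $\delta\ge4/5$. This covers cases (4a) with $l\le3$ and (4b) with $k=2$ of Theorem~\ref{class}.

\emph{Case (4a) with $l\ge4$.} The partial derivatives of $F$ isolate $P$. They lie in the Jacobian ideal, so they have weight at least $l$. Since $\delta l\ge8/3$, a derivative of degree $m$ satisfies \eqref{slope} whenever $mA^3\le2/3$. This holds for all derivatives in families $60,69,75,81,89$.

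In families $64,72,73,77$, there is a coordinate $u\in\{z,t\}$ such that the Hessian of $F$ in $(w,u)$ is nondegenerate at $P$. In the first three it is the coordinate of even degree. In family 77, the alternative is that the quadratic part is $w^2+x^2$, and then $t^3z\in F$ forces $l=2$. In each family $(d-\deg u)A^3\le2/3$. So we need only consider curves $C$ on which $F_w=F_u=0$.

By the splitting lemma with parameters, we may take $\phi$ to be a series in the two remaining coordinates. On $C$ their derivatives of $F$ agree with those of $\phi$, which have weight at least $2l-1$. One of them does not vanish identically on $C$. By \eqref{local},
\[
e(C)\le\frac{2(d-1)}{2l-1}\deg C.
\]
This gives \eqref{good}, since $dA^3\le1$ and $2l-1\ge l+2$.

\emph{Cases (4b)--(4d).} Now the family is $64$, $72$, $73$ or $89$. Write $\{z,t\}=\{\xi,u\}$, where $m=\deg\xi$ is odd. Then $m=5,3,7,5$, respectively, and
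\[
k\le m,\qquad 2k-3\le m,\qquad 4mA^3\le2/3.
\]
The curve $\Gamma=(x=\xi=0)$ is integral, and its cover is $w^2+u^k\cdot(\text{unit})=0$ near $P$.

First consider the curves other than $\Gamma$. It suffices to find two forms that cut out $\Gamma$ set-theoretically near $P$ and satisfy $m\tau\sigma\ge\lambda$, where $\lambda\delta\ge2/3$. We work in the chart $y=1$.
\begin{itemize}
\item The forms $x,\xi$ give $\lambda=\alpha$, and they give $\lambda=4$ if $\alpha=2$. This covers the cases with $\alpha\ge2$ or $\delta\ge2/3$.
\item In the remaining cases only $\zeta_1$ has weight $1$. Either $\wt x\ge3$, or $\wt\xi\ge3$ after normalizing. Thus we may take $\lambda=3$. This leaves (4c) with $j=5,7$ and the weights $(1,5,9,6)$.
\item For these weights, the only odd monomials of weight less than $5$ are $\zeta_1$ and $\zeta_1^3$. We obtain $\lambda=5$, which suffices. If $\wt x=1$, normalize so that $\wt\xi\ge5$. If $\wt x\ge5$, or both $x$ and $\xi$ have weight at least $3$, nothing is needed. If $\wt x=3$ and $\wt\xi=1$, then some $x-c\xi^3$ with $c\ne0$ has weight at least $5$. It comes from a form of degree $3m$, which we use together with $x$.
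\end{itemize}

It remains to prove $2e(\Gamma)\le m\tau\delta$. Applying \eqref{local} to $u$ gives $e(\Gamma)\le1$, which suffices in (4b). In (4c) and (4d), applying it to $\zeta_4$ gives $e(\Gamma)\le2/w_4$. This suffices except in family 72 with the weights $(1,3,7,4)$ or $(1,5,9,6)$. For the first, $\zeta_3$ has linear part a multiple of $w$, so $e(\Gamma)\le3/7$. For the second, either $\wt x\ge3$, or $\wt z\ge5$ after normalizing, so $\tau\ge5/3$. In both cases the inequality follows.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{rigid}}

Let $\varphi$ be a maximal extraction of $X$. Its center is a point by Lemma~\ref{degree}. That point is not Gorenstein by Proposition~\ref{Gor}, and it is a quotient singularity by Propositions~\ref{higher} and~\ref{two}. By Proposition~\ref{quotient}, it is marked QI or EI, and $\varphi$ initiates a self-link. Both assertions now follow from Theorem~\ref{criterion}.\qed

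\end{document}
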